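\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{{\mathbf A}}
\newcommand{\LL}{{\mathcal L}_{\A,a}}
\newcommand{\HH}{{\mathcal H}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Asymptotics near an electromagnetic singularity]{A short proof of
the asymptotics of solutions to Schr\"odinger equations near an isolated
electromagnetic singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We give a short proof of the theorem of Felli, Ferrero and
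Terracini on the behavior, near the pole, of solutions to Schr\"odinger
equations with an inverse square electric potential and a magnetic
potential homogeneous of degree $-1$. The monotonicity formula and the
blow-up analysis are replaced by one elementary inequality, obtained from
the Green function of $-d^2/dt^2+\nu^2$ on a half-line. It shows that the
order of vanishing is finite, identifies the leading term, and gives its
coefficients. A brief further argument covers semilinear equations with
at most critical growth.
\end{abstract}

\maketitle

\section{Introduction}

A charged quantum particle subject to a magnetic potential
$\boldsymbol{\mathcal A}$ and an electric potential $V$ is governed by
the operator $(-i\nabla+\boldsymbol{\mathcal A})^2+V$. This operator
scales like the laplacian when $\boldsymbol{\mathcal A}$ and $V$ are
homogeneous of degrees $-1$ and $-2$, as happens for the planar
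Aharonov-Bohm potential and for the potential of a point dipole. It then
takes the form
\[
\LL=\bigg(-i\nabla+\frac{\A(x/|x|)}{|x|}\bigg)^{\!2}
-\frac{a(x/|x|)}{|x|^2},
\]
and its singular terms dictate the rate at which solutions vanish or
blow up at the origin. We study this rate for the equation
\begin{equation}\label{eq:lin}
\LL u=h(x)\,u\quad\text{in }\Omega,
\end{equation}
where $0\in\Omega\subset\R^N$ and $h$ is less singular than $|x|^{-2}$.

Dipole potentials without magnetic field were treated by comparison
methods in \cite{FMT}. The general case was settled by Felli, Ferrero and
Terracini \cite[Theorem 1.3]{FFT}: a nontrivial solution is asymptotic to
$|x|^\gamma\Psi(x/|x|)$, where $\Psi$ is an eigenfunction of the angular
part of $\LL$. Their proof uses a Hardy inequality with boundary terms, a
Pohozaev identity, an Almgren type monotonicity formula, a blow-up
analysis, and a separate nondegeneracy argument. The same scheme is
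followed in \cite{FFT2}, where it is also compared with the Mellin
transform approach of \cite{Mazzeo}. More recently, H\"older and Schauder
estimates for a wider class of magnetic operators were obtained in
\cite{SV}, and Carleman estimates for $\LL$ in \cite{YZZ}.

The purpose of this paper is to derive the full theorem from a single
inequality, Lemma \ref{l:key}. In the variable $t=-\log|x|$, we split the
angular modes at an arbitrary level $\sigma$, and we remove from each low
mode its free decaying part. What remains is controlled, in a norm with
weight $e^{\sigma t}$, by $1/(2\sigma)$ times the right hand side. If a
removed term is nonzero, the first such terms give the asymptotics. If
all are zero, we may let $\sigma\to\infty$ and find that the solution
vanishes. The limit of the frequency function follows at the end as a
corollary.

The ingredients have classical sources. Expansions for differential
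equations in Hilbert space go back to Agmon and Nirenberg \cite{AN}; see
also \cite{Pazy,MP}. Raising the order of vanishing step by step, with an
estimate that is uniform in the order, is the method used in the plane by
Hartman and Wintner \cite{HW}, after Carleman. The closest antecedent of
our estimate is the work of Cohen and Lees \cite{CL}, who excluded
superexponential decay for $\|v'-Tv\|\leq\phi(t)\|v\|$, with $T$
symmetric and $\phi$ integrable. From there comes the idea of bounding a
weighted supremum by a weighted integral, which requires no gaps in the
spectrum. Variation of constants for the leading Fourier coefficients is
used in \cite[Lemma 6.5]{FFT}, once the monotonicity formula has
identified them. The two kernels in the proof of Lemma \ref{l:key} are
standard, and their whole-line versions appear with a quadratic weight in
\cite{YZZ}. Our contribution is to combine these ideas in one inequality
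that yields the whole statement.

\subsection{Assumptions and functional setting}

Let $N\geq2$ and $\kappa=\frac{N-2}2$. As in \cite{FFT}, we assume
\begin{align}
&\A\in C^1(\SN,\R^N),\qquad a\in L^\infty(\SN,\R),
\tag{\bf A.1}\label{A1}\\
&\A(\theta)\cdot\theta=0\quad\text{for all }\theta\in\SN.
\tag{\bf A.2}\label{A2}
\end{align}
The angular operator $L_{\A,a}=(-i\nabla_{\SN}+\A)^2-a$ is a symmetric
first order perturbation of $-\Delta_{\SN}$ with bounded coefficients.
Hence it is self-adjoint on $H^2(\SN,\C)$ and has compact resolvent. We
fix an orthonormal basis $\{\psi_k\}_{k\geq1}$ of $L^2(\SN,\C)$ made of
eigenfunctions, with eigenvalues $\mu_1\leq\mu_2\leq\cdots\to+\infty$,
and we assume
\begin{equation}\tag{\bf A.3}\label{A3}
\mu_1>-\kappa^2.
\end{equation}
By \eqref{A2}, in polar coordinates $x=r\theta$ we have
\begin{equation}\label{eq:polar}
\LL=-\partial_r^2-\frac{N-1}{r}\,\partial_r+\frac1{r^2}L_{\A,a}.
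\end{equation}
The perturbation is required to satisfy, for some $\e>0$,
\begin{equation}\label{eq:h}
h\in L^\infty_{\rm loc}(\Omega\setminus\{0\},\C),\qquad
h(x)=O(|x|^{-2+\e})\quad\text{as }|x|\to0.
\end{equation}
Write $\nabla_{\!\A}=\nabla+i|x|^{-1}\A(x/|x|)$ and let
$H^1_*(\Omega,\C)$ be the space of those $u\in H^1(\Omega,\C)$ for which
$u/|x|\in L^2(\Omega,\C)$. A \emph{weak solution} to \eqref{eq:lin} is a
function $u\in H^1_*(\Omega,\C)$ such that
\begin{equation}\label{eq:weak}
\int_\Omega\Big[\nabla_{\!\A}u\cdot\overline{\nabla_{\!\A}w}
-\frac{a(x/|x|)}{|x|^2}\,u\overline w\Big]dx
=\int_\Omega hu\overline w\,dx
\end{equation}
for every compactly supported $w\in H^1_*(\Omega,\C)$. We call $u$
\emph{nontrivial} if it does not vanish identically in the connected
component of $\Omega$ containing $0$. This is how the hypothesis
$u\not\equiv0$ of \cite{FFT} must be read when $\Omega$ is disconnected,
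since otherwise the quotient below is not defined.

\subsection{Statement of the main results}

The Almgren frequency of $u$ is
\[
{\mathcal N}_{u,h}(r)=\frac{r\int_{B_r}\big[|\nabla_{\!\A}u|^2
-\frac{a(x/|x|)}{|x|^2}|u|^2-(\Re h)|u|^2\big]\,dx}
{\int_{\partial B_r}|u|^2\,dS}.
\]
The following is \cite[Theorem 1.3]{FFT}.

\begin{Theorem}\label{t:main}
Let $\Omega\subset\R^N$, $N\geq2$, be bounded and open, with
$0\in\Omega$. Assume \eqref{A1}, \eqref{A2}, \eqref{A3}, \eqref{eq:h},
and let $u$ be a nontrivial weak solution to \eqref{eq:lin}. Then
${\mathcal N}_{u,h}(r)$ is defined for small $r$ and, for some
$k_0\geq1$,
\begin{equation}\label{eq:freq}
\lim_{r\to0^+}{\mathcal N}_{u,h}(r)=\gamma:=
-\frac{N-2}2+\sqrt{\Big(\frac{N-2}2\Big)^{2}+\mu_{k_0}}.
\end{equation}
Moreover, there is a nonzero eigenfunction
$\Psi=\sum_{\mu_i=\mu_{k_0}}\beta_i\psi_i$ such that, for every
$\tau\in(0,1)$, as $\lambda\to0^+$,
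\begin{align}
\lambda^{-\gamma}u(\lambda\theta)&\to\Psi(\theta)
&&\text{in }C^{1,\tau}(\SN,\C),\label{eq:u}\\
\lambda^{1-\gamma}\nabla u(\lambda\theta)&\to
\gamma\Psi(\theta)\theta+\nabla_{\SN}\Psi(\theta)
&&\text{in }C^{0,\tau}(\SN,\C^N).\label{eq:gradu}
\end{align}
For every $R>0$ with $\overline{B_R}\subset\Omega$, its coefficients are
given by
\begin{equation}\label{eq:beta}
\beta_i=\int_{\SN}\bigg[R^{-\gamma}u(R\theta)+
\int_0^R\frac{h(s\theta)u(s\theta)}{2\gamma+N-2}
\Big(s^{1-\gamma}-\frac{s^{\gamma+N-1}}{R^{2\gamma+N-2}}\Big)ds\bigg]
\overline{\psi_i(\theta)}\,dS(\theta).
\end{equation}
\end{Theorem}

The basis $\{\psi_k\}$ is arbitrary, so \eqref{eq:beta} holds for any
orthonormal basis of the eigenspace. As in \cite{FFT}, the semilinear
case reduces to the linear one.

\begin{Theorem}\label{t:nonlin}
Let $\Omega,\A,a$ be as in Theorem \ref{t:main}. Let $f$ be a
Carath\'eodory function with $|f(x,z)|\leq C_f(|z|+|z|^{p-1})$, where
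$p=\frac{2N}{N-2}$ if $N\geq3$ and $p>2$ if $N=2$. Let
$u\in H^1_*(\Omega,\C)$ be a nontrivial weak solution to
$\LL u=f(x,u)$. Set $h=f(\cdot,u)/u$ where $u\neq0$, and $h=0$ elsewhere.
Then $h$ satisfies \eqref{eq:h}, so that all the conclusions of Theorem
\ref{t:main} hold.
\end{Theorem}

In \cite[Theorem 1.6]{FFT} this is proved under a stronger positivity
condition than \eqref{A3}. That condition was removed in \cite{FFT2} for
$N\geq3$ and a class of gauge invariant nonlinearities. The statements of
\cite{FFT} on exterior domains are deduced there from the interior ones
by the Kelvin transform, and we do not repeat that step.

Section \ref{s:est} contains the weighted inequality and its consequence
for decaying perturbations. Theorem \ref{t:main} is proved in section
\ref{s:proof}, and Theorem \ref{t:nonlin} in section \ref{s:nonlin}. The
appendix states the classical facts that we use: interior regularity and
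weak unique continuation. They are applied only away from the origin, to
equations with locally bounded coefficients, and both are used in
\cite{FFT} as well.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item[-] $B_r=\{x\in\R^N:|x|<r\}$, and $dS$ is the surface measure on
spheres.
\item[-] $D=\{\frac12<|x|<2\}$ and $D'=\{\frac34<|x|<\frac32\}$.
\item[-] $\nu_k=\sqrt{\kappa^2+\mu_k}$, so that
$0<\nu_1\leq\nu_2\leq\cdots\to+\infty$ by \eqref{A3}.
\item[-] $\HH=L^2(\SN,\C)$, with norm $\|\cdot\|$. For $w\in\HH$ we write
$w_k=\int_{\SN}w\,\overline{\psi_k}\,dS$.
\end{itemize}

\section{A weighted estimate on the half-line}\label{s:est}

In this section $v\in C([0,\infty),\HH)\cap L^2((0,\infty),\HH)$ and
$g\in L^1_{\rm loc}([0,\infty),\HH)$ satisfy, in the sense of
distributions,
\begin{equation}\label{eq:ode}
-v_k''+\nu_k^2v_k=g_k\quad\text{in }(0,\infty),\quad
\text{for all }k\geq1.
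\end{equation}
We set
\begin{equation}\label{eq:b}
I(\sigma)=\int_0^\infty e^{\sigma s}\|g(s)\|\,ds,\qquad
b_k=v_k(0)+\int_0^\infty\frac{\sinh(\nu_ks)}{\nu_k}\,g_k(s)\,ds,
\end{equation}
the number $b_k$ being defined whenever $I(\nu_k)<\infty$.

\begin{Lemma}\label{l:key}
If $\sigma>0$ and $I(\sigma)<\infty$, then for all $t\geq0$
\begin{equation}\label{eq:key}
e^{\sigma t}\Big\|v(t)-\sum_{\nu_k<\sigma}b_ke^{-\nu_kt}\psi_k\Big\|
\leq\|v(0)\|+\frac{I(\sigma)}{2\sigma}.
\end{equation}
\end{Lemma}

\begin{pf}
For every $k$ we have
\begin{equation}\label{eq:green}
v_k(t)=e^{-\nu_kt}v_k(0)+\int_0^\infty
\frac{e^{-\nu_k|t-s|}-e^{-\nu_k(t+s)}}{2\nu_k}\,g_k(s)\,ds.
\end{equation}
Indeed, the right hand side is a bounded solution to \eqref{eq:ode} with
value $v_k(0)$ at $0$. The two sides thus differ by a multiple of
$\sinh(\nu_kt)$, which is zero because $v_k\in L^2(0,\infty)$.

If $\nu_k\geq\sigma$, the kernel in \eqref{eq:green} lies between $0$ and
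\[
\frac{e^{-\nu_k|t-s|}}{2\nu_k}\leq\frac{e^{\sigma(s-t)}}{2\sigma}.
\]
If $\nu_k<\sigma$, we subtract $b_ke^{-\nu_kt}$ from \eqref{eq:green} and
obtain
\[
v_k(t)-b_ke^{-\nu_kt}
=-\int_t^\infty\frac{\sinh(\nu_k(s-t))}{\nu_k}\,g_k(s)\,ds.
\]
For $y\geq0$ the function $\nu\mapsto\sinh(\nu y)/\nu$ is nondecreasing
on $(0,\infty)$, so this kernel too lies between $0$ and
$e^{\sigma(s-t)}/(2\sigma)$.

In both cases, the $k$-th coordinate of the vector in \eqref{eq:key} has
modulus at most
\[
e^{-\sigma t}\Big(|v_k(0)|+\frac1{2\sigma}
\int_0^\infty e^{\sigma s}|g_k(s)|\,ds\Big).
\]
Taking the $\ell^2$ norm in $k$ and using Minkowski's integral
inequality, we get \eqref{eq:key}.
\end{pf}

\begin{Lemma}\label{l:lead}
Suppose also that $v\not\equiv0$ and that, for some $K,\e>0$,
\begin{equation}\label{eq:small}
\|g(t)\|\leq Ke^{-\e t}\|v(t)\|\quad\text{for a.e. }t>0.
\end{equation}
Then there exist $\nu\in\{\nu_k:k\geq1\}$ and $\delta>0$ such that
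$I(\nu)<\infty$, the numbers $b_k$ with $\nu_k=\nu$ are not all zero, and
\[
\Big\|e^{\nu t}v(t)-\sum_{\nu_k=\nu}b_k\psi_k\Big\|=O(e^{-\delta t})
\quad\text{as }t\to+\infty.
\]
\end{Lemma}

\begin{pf}
Suppose that, for some $\sigma$ with $I(\sigma)<\infty$, the finite sum
in \eqref{eq:key} contains a nonzero term. Then the claim follows from
\eqref{eq:key}, with $\nu$ the least $\nu_k$ such that $b_k\neq0$.

Otherwise, for every $\sigma>0$ with $I(\sigma)<\infty$, inequality
\eqref{eq:key} reads
\begin{equation}\label{eq:M}
M(\sigma):=\sup_{t\geq0}e^{\sigma t}\|v(t)\|
\leq\|v(0)\|+\frac{I(\sigma)}{2\sigma}<\infty,
\end{equation}
and then $I(\sigma+\e/2)<\infty$ by \eqref{eq:small}. Now
$I(\e/2)<\infty$, by \eqref{eq:small} and because $v\in L^2$. By
induction, $I(\sigma)$ is finite and \eqref{eq:M} holds for all
$\sigma>0$. Moreover \eqref{eq:small} gives $I(\sigma)\leq KM(\sigma)/\e$.
For $\sigma\geq K/\e$ we deduce
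$M(\sigma)\leq\|v(0)\|+\frac12M(\sigma)$, and hence
\[
\|v(t)\|\leq2e^{-\sigma t}\|v(0)\|\quad\text{for all }t\geq0.
\]
Letting $\sigma\to+\infty$ we find $v\equiv0$, a contradiction.
\end{pf}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Away from the origin, $\LL-h$ equals $-\Delta$ plus lower order terms
with locally bounded coefficients. By Lemma \ref{l:reg}, $u$ is of class
$C^1$ and $H^2_{\rm loc}$ in $\Omega\setminus\{0\}$, and \eqref{eq:lin}
holds almost everywhere. Fix $R$ with $\overline{B_R}\subset\Omega$.
Since $N\geq2$, removing the origin does not disconnect its component in
$\Omega$, so $u\not\equiv0$ in $B_R$ by Lemma \ref{l:ucp}.

\medskip\noindent{\bf Step 1: the leading term and its coefficients.}
For $t\geq0$ and $r=Re^{-t}$ set
\begin{equation}\label{eq:EF}
v(t)(\theta)=r^\kappa u(r\theta),\qquad
g(t)(\theta)=r^{\kappa+2}h(r\theta)u(r\theta).
\end{equation}
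By \eqref{eq:polar}, equation \eqref{eq:lin} becomes
\begin{equation}\label{eq:cyl}
-v''+(L_{\A,a}+\kappa^2)v=g,
\end{equation}
and taking the scalar product with $\psi_k$ gives \eqref{eq:ode}. The map
$v$ is continuous and not identically zero, and
\[
\int_0^\infty\|v(t)\|^2\,dt=\int_{B_R}\frac{|u|^2}{|x|^2}\,dx<\infty.
\]
By \eqref{eq:h}, $|x|^2|h(x)|\leq K(|x|/R)^\e$ a.e. in $B_R$ for some
$K>0$, which gives \eqref{eq:small}.

Let $\nu=\nu_{k_0}$ and $\delta$ be given by Lemma \ref{l:lead}. Put
$\gamma=\nu-\kappa$, which is the number in \eqref{eq:freq}, and
\[
\beta_i=R^{-\nu}b_i\quad\text{for }\nu_i=\nu,\qquad
\Psi=\sum_{\nu_i=\nu}\beta_i\psi_i\neq0.
\]
Since $e^{\nu t}v(t)=R^\nu r^{-\gamma}u(r\,\cdot)$, the lemma states that
\begin{equation}\label{eq:L2}
\|r^{-\gamma}u(r\,\cdot)-\Psi\|=O(r^\delta)\quad\text{as }r\to0^+.
\end{equation}
As $\Psi\neq0$, this relation determines $\gamma$ and $\Psi$, which
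therefore do not depend on $R$. The change of variable $s=Re^{-t}$ in the
absolutely convergent integral defining $b_i$ gives
\[
\beta_i=\int_{\SN}\bigg[R^{\kappa-\nu}u(R\theta)+\int_0^R
\frac{s^{-\nu}-R^{-2\nu}s^{\nu}}{2\nu}\,s^{\kappa+1}
h(s\theta)u(s\theta)\,ds\bigg]\overline{\psi_i(\theta)}\,dS(\theta).
\]
This is \eqref{eq:beta}, because $2\nu=2\gamma+N-2$,
$\kappa+1-\nu=1-\gamma$ and $\kappa+1+\nu=\gamma+N-1$.

\medskip\noindent{\bf Step 2: convergence in $C^{1,\tau}$.}
Let $U(x)=|x|^\gamma\Psi(x/|x|)$. Since $\gamma(\gamma+N-2)=\mu_{k_0}$,
formula \eqref{eq:polar} gives $\LL U=0$ in $\R^N\setminus\{0\}$. In
particular $U$ is $C^1$ there, by Lemma \ref{l:reg}. For $0<\lambda<R/2$
set
\[
u_\lambda(x)=\lambda^{-\gamma}u(\lambda x),\qquad
h_\lambda(x)=\lambda^2h(\lambda x).
\]
By homogeneity $\LL u_\lambda=h_\lambda u_\lambda$, so that
\[
(\LL-h_\lambda)(u_\lambda-U)=h_\lambda U\quad\text{in }D.
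\]
Here $\|h_\lambda\|_{L^\infty(D)}=O(\lambda^\e)$ by \eqref{eq:h}, and
$\|u_\lambda-U\|_{L^2(D)}=O(\lambda^\delta)$ by \eqref{eq:L2}. Lemma
\ref{l:reg} yields, for every $\tau\in(0,1)$,
\[
\|u_\lambda-U\|_{C^{1,\tau}(\overline{D'})}=O(\lambda^\delta+\lambda^\e).
\]
Restricting $u_\lambda$ and $\nabla u_\lambda$ to $\SN$, where $U=\Psi$
and $\nabla U=\gamma\Psi\theta+\nabla_{\SN}\Psi$, we obtain \eqref{eq:u}
and \eqref{eq:gradu}.

\medskip\noindent{\bf Step 3: the frequency.}
Let $0<\rho<r\leq R$. In \eqref{eq:weak} choose $w=\eta u$, where $\eta$
equals $1$ in $B_{r-\rho}$, vanishes outside $B_r$, and is affine in
$|x|$ in between. By \eqref{A2}, the radial component of
$\nabla_{\!\A}u$ is $\partial_ru$. Since $u$ is $C^1$ near
$\partial B_r$, letting $\rho\to0^+$ gives
\[
\int_{B_r}\Big[|\nabla_{\!\A}u|^2-\frac{a(x/|x|)}{|x|^2}|u|^2
-h|u|^2\Big]dx=\int_{\partial B_r}\overline u\,\partial_ru\,dS.
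\]
We take real parts and rescale. By Step 2, the denominator below is
positive for small $\lambda$, and
\[
{\mathcal N}_{u,h}(\lambda)=
\frac{\Re\int_{\SN}\overline{u_\lambda}\,\partial_ru_\lambda\,dS}
{\int_{\SN}|u_\lambda|^2\,dS}\longrightarrow
\frac{\gamma\|\Psi\|^2}{\|\Psi\|^2}=\gamma\quad\text{as }\lambda\to0^+.
\]
This proves \eqref{eq:freq} and completes the proof of Theorem
\ref{t:main}.\hfill\qed

\section{The semilinear equation}\label{s:nonlin}

\begin{pfn}{Theorem \ref{t:nonlin}}
We have $f(x,u)=hu$ and $|h|\leq C_f(1+|u|^{p-2})$. The function $u$
belongs to $L^q_{\rm loc}(\Omega\setminus\{0\})$ for all $q<\infty$. For
$N=2$ this is Sobolev's embedding. For $N\geq3$ it follows from Lemma
\ref{l:BK}, since $h\in L^{N/2}_{\rm loc}(\Omega)$. By Lemma \ref{l:reg},
$u$ is then $C^1$ and $H^2_{\rm loc}$ in $\Omega\setminus\{0\}$, and $h$
is locally bounded there. It remains to estimate $h$ near the origin.

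Let $N=2$. Since $u\in H^1_*$, the functions $u(\lambda\,\cdot)$ are
bounded in $H^1(D)$ as $\lambda\to0^+$, hence in every $L^q(D)$ with
$q<\infty$. Thus
$\LL[u(\lambda\,\cdot)]=\lambda^2f(\lambda\,\cdot,u(\lambda\,\cdot))$ is
bounded in $L^3(D)$. By Lemma \ref{l:reg}, $u$ is bounded near $0$, and
so is $h$.

Let now $N\geq3$, so that $p-2=2/\kappa$ and
\begin{equation}\label{eq:hu}
|x|^2|h(x)|\leq C_f\big(|x|^2+(|x|^\kappa|u(x)|)^{2/\kappa}\big).
\end{equation}
We first show that $|x|^\kappa u(x)\to0$ as $x\to0$, by the point
selection argument familiar from \cite{Schoen}. Take $x\neq0$ small with
$u(x)\neq0$. Let $B$ be the ball of center $x$ and radius $|x|/2$, and let
$d$ be the distance from $\partial B$. Let $y_0\in B$ be a point where
$d^\kappa|u|$ attains its maximum $m$ over $B$, and put
\[
\rho=\tfrac12\min\{d(y_0),|u(y_0)|^{-1/\kappa}\}.
\]
If $|y-y_0|<\rho$, then $y\in B$, $|y|\geq\rho$ and $d(y)\geq d(y_0)/2$.
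Therefore $|u(y)|\leq2^\kappa|u(y_0)|\leq\rho^{-\kappa}$, and
$\rho^2|h(y)|\leq C_f(\rho^2+1)$. Thus
$z(\xi)=\rho^\kappa u(y_0+\rho\xi)$ solves in $B_1$ an equation as in
Lemma \ref{l:reg}, with $F=0$ and with coefficients bounded independently
of $x$. Since $p>2$ and $\kappa p=N$, we get
\[
2^{-\kappa}\min\{m,1\}=|z(0)|\leq C\|z\|_{L^p(B_1)}
\leq C\|u\|_{L^p(B_{2|x|})}\to0\quad\text{as }x\to0.
\]
As $m\geq(|x|/2)^\kappa|u(x)|$, the claim follows. By \eqref{eq:hu},
$|x|^2h(x)\to0$.

Define $v$ and $g$ by \eqref{eq:EF}, and let $H(t)=\|v(t)\|^2$, so that
$H\in L^1(0,\infty)$. For large $t$ we have
$\|g(t)\|\leq\frac12\nu_1^2\|v(t)\|$, and \eqref{eq:cyl} gives
\[
H''\geq2\Re(v'',v)_{\HH}\geq2\nu_1^2\|v\|^2-2\|g\|\|v\|\geq\nu_1^2H.
\]
Hence $e^{-\nu_1t}(H'+\nu_1H)$ is eventually nondecreasing. It cannot then
become positive, or $H$ would grow exponentially. So $H'+\nu_1H\leq0$ for
large $t$, and $H(t)=O(e^{-\nu_1t})$. This implies
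$\|\lambda^\kappa u(\lambda\,\cdot)\|_{L^2(D)}=O(\lambda^{\nu_1/2})$.
Since $\lambda^2h(\lambda\,\cdot)$ is uniformly bounded in $D$, Lemma
\ref{l:reg} yields $|x|^\kappa|u(x)|=O(|x|^{\nu_1/2})$. By
\eqref{eq:hu}, condition \eqref{eq:h} holds with
$\e=\min\{2,\nu_1/\kappa\}$.
\end{pfn}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{Theorem}{0}

We state the classical results used above. They concern weak solutions,
in an open set $G\subset\R^N$, to the equation
\begin{equation}\label{eq:gen}
-\Delta z+{\mathbf b}\cdot\nabla z+cz=F,
\end{equation}
where all functions are complex valued.

\begin{Lemma}[Interior regularity]\label{l:reg}
Let $G'\Subset G$ be balls or annuli and let $N<q<\infty$. Suppose that
$z\in H^1(G)$ solves \eqref{eq:gen}, with $|{\mathbf b}|,|c|\leq\Lambda$
and $F\in L^q(G)$. Then $z\in W^{2,q}_{\rm loc}(G)$ and
\[
\|z\|_{C^{1,1-N/q}(\overline{G'})}\leq
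C(N,q,\Lambda,G,G')\big(\|z\|_{L^2(G)}+\|F\|_{L^q(G)}\big).
\]
\end{Lemma}

This follows from Caccioppoli's inequality and finitely many applications
of the interior $W^{2,s}$ estimate for the laplacian and of the Sobolev
and Morrey embeddings; see \cite[Chapters 7 and 9]{GT}.

\begin{Lemma}[Weak unique continuation]\label{l:ucp}
Let $G$ be connected and let $z\in H^2_{\rm loc}(G)$ solve
\eqref{eq:gen}, with ${\mathbf b},c$ locally bounded and $F=0$. If $z$
vanishes in a nonempty open subset of $G$, then $z\equiv0$.
\end{Lemma}

See \cite{Aronszajn} or \cite[\S17.2]{Hormander}. The lemma serves only
to pass from nontriviality in $\Omega$ to nontriviality in $B_R$. The
last result is needed only for Theorem \ref{t:nonlin}.

\begin{Lemma}[Brezis-Kato]\label{l:BK}
Let $N\geq3$ and let $z\in H^1_{\rm loc}(G)$ solve \eqref{eq:gen}, with
${\mathbf b},c$ locally bounded and $F=Vz$ for some
$V\in L^{N/2}_{\rm loc}(G)$. Then $z\in L^q_{\rm loc}(G)$ for all
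$q<\infty$.
\end{Lemma}

See \cite{BK} and \cite[Lemma B.3]{Struwe}. The proof given there applies
with a bounded first order term, which is absorbed by Young's inequality.

\begin{thebibliography}{99}

\bibitem{AN} S. Agmon, L. Nirenberg, {\it Properties of solutions of
ordinary differential equations in Banach space}, Comm. Pure Appl. Math.,
16 (1963), 121--239.

\bibitem{Aronszajn} N. Aronszajn, {\it A unique continuation theorem for
solutions of elliptic partial differential equations or inequalities of
second order}, J. Math. Pures Appl. (9), 36 (1957), 235--249.

\bibitem{BK} H. Br\'ezis, T. Kato, {\it Remarks on the Schr\"odinger
operator with singular complex potentials}, J. Math. Pures Appl. (9), 58
(1979), 137--151.

\bibitem{CL} P. J. Cohen, M. Lees, {\it Asymptotic decay of solutions of
differential inequalities}, Pacific J. Math., 11 (1961), 1235--1249.

\bibitem{FFT} V. Felli, A. Ferrero, S. Terracini, {\it Asymptotic
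behavior of solutions to Schr\"odinger equations near an isolated
singularity of the electromagnetic potential}, J. Eur. Math. Soc., 13
(2011), 119--174; arXiv:0809.5002.

\bibitem{FFT2} V. Felli, A. Ferrero, S. Terracini, {\it A note on local
asymptotics of solutions to singular elliptic equations via monotonicity
methods}, Milan J. Math., 80 (2012), 203--226; arXiv:1007.4434.

\bibitem{FMT} V. Felli, E. M. Marchini, S. Terracini, {\it On the
behavior of solutions to Schr\"odinger equations with dipole-type
potentials near the singularity}, Discrete Contin. Dyn. Syst., 21 (2008),
91--119.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, {\it Elliptic partial
differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HW} P. Hartman, A. Wintner, {\it On the local behavior of
solutions of non-parabolic partial differential equations}, Amer. J.
Math., 75 (1953), 449--476.

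\bibitem{Hormander} L. H\"ormander, {\it The analysis of linear partial
differential operators III}, Springer, Berlin, 1985.

\bibitem{MP} V. G. Maz'ya, B. A. Plamenevskii, {\it On the asymptotic
behavior of solutions of differential equations in Hilbert space}, Math.
USSR-Izv., 6 (1972), 1067--1116.

\bibitem{Mazzeo} R. Mazzeo, {\it Elliptic theory of differential edge
operators I}, Comm. Partial Differential Equations, 16 (1991),
1615--1664.

\bibitem{Pazy} A. Pazy, {\it Asymptotic expansions of solutions of
ordinary differential equations in Hilbert space}, Arch. Rational Mech.
Anal., 24 (1967), 193--218.

\bibitem{Schoen} R. Schoen, {\it Analytic aspects of the harmonic map
problem}, Seminar on nonlinear partial differential equations, Math. Sci.
Res. Inst. Publ., 2, Springer, New York, 1984, 321--358.

\bibitem{SV} G. Siclari, S. Vita, {\it Local regularity for anisotropic
magnetic operators with general codimension singularities},
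arXiv:2604.24314 (2026).

\bibitem{Struwe} M. Struwe, {\it Variational methods}, 4th ed., Springer,
Berlin, 2008.

\bibitem{YZZ} B. Yin, F. Zhang, J. Zhang, {\it Carleman estimates for
critical electromagnetic Schr\"odinger operators on conic manifolds},
arXiv:2610.09721 (2026).

\end{thebibliography}
\end{document}
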